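\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\EE{\mathbb{E}}
\def\K{\mathcal{K}^*}

\begin{document}

\vglue50pt

\centerline{\Large\bf A short derivation of the quenched limit laws}
\centerline{\Large\bf of random walk in random scenery on $\ZZ$}

\bigskip\bigskip

{\leftskip=2truecm
\rightskip=2truecm
\baselineskip=15pt
\small

\noindent{\slshape\bfseries Summary.}
Guillotin-Plantard, Hu and Schapira identified all the quenched weak limit
points of the simple random walk in random scenery on $\ZZ$. We deduce their
theorem from the classical theorems of Strassen and Donsker and one elementary
inequality for the walk. The proof uses no stochastic calculus and no strong
approximation of the random walk in random scenery. It needs only a finite
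variance for the scenery, in place of a moment of order $2+\delta$.

}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $S=(S_n)_{n\ge0}$ be the simple symmetric random walk on $\ZZ$ with
$S_0=0$. Independently of $S$, let $\xi=(\xi_x)_{x\in\ZZ}$ be i.i.d.\ real
random variables such that
\begin{equation}\label{hyp}
\EE\,\xi_0=0,\qquad \EE\,\xi_0^2=1 .
\end{equation}
The random walk in random scenery (RWRS), a model due to Kesten and Spitzer
\cite{KS} and Borodin \cite{Bor}, is the sequence
$$K_n:=\sum_{k=1}^n\xi_{S_k}.$$
Its \emph{quenched} law is its law under $\PP(\cdot\,|\,\xi)$, that is, with the
scenery held fixed.

Quenched central limit theorems hold for many transient walks \cite{GP} and for
planar walks \cite{GPS}. On $\ZZ$ the picture is different. Assuming also that
$\EE|\xi_0|^{2+\delta}<\infty$ for some $\delta>0$, Guillotin-Plantard, Hu and
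Schapira \cite{GHS} showed that the rescaled quenched laws do not converge, and
they found all the limit points. Their method was then applied to a charged
polymer in \cite{GS}.

The purpose of this note is to give a simpler proof of the theorem of
\cite{GHS}, under \eqref{hyp} alone. Write $\|\cdot\|_2$ for the norm of
$L^2(\RR)$, and let
$$\K:=\big\{f:\RR\to\RR\ \text{locally absolutely continuous}:\
f(0)=0,\ \|\dot f\|_2\le1\big\}$$
be the two-sided Strassen set. Let $B$ be a standard real Brownian motion, and
$x\mapsto L_1(x)$ its local time at time $1$, which is continuous with compact
support. Whenever $\dot f\in L^2(\RR)$, put
\begin{equation}\label{defI}
I(f):=\int_0^1\dot f(B_s)\,ds=\int_\RR\dot f(x)L_1(x)\,dx .
\end{equation}
As in \cite{GHS}, the integral $\int_\RR f\,dL_1$ is defined by parts, so it
equals $-I(f)$. Since $\K=-\K$,
\begin{equation}\label{Theta}
\Theta_B:=\Big\{\int_\RR f(x)\,dL_1(x):f\in\K\Big\}=\big\{I(f):f\in\K\big\}.
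\end{equation}

\begin{thm}\label{main}
Assume \eqref{hyp}. For almost every $\xi$, the quenched laws of
$$\tilde K_n:=\frac{K_n}{(2n^{3/2}\log\log n)^{1/2}},\qquad n>e^e,$$
form a relatively compact sequence for weak convergence, and their limit points
are exactly the laws of the elements of $\Theta_B$. In particular, for almost
every $\xi$, $\tilde K_n$ has no limit in law under $\PP(\cdot\,|\,\xi)$.

Moreover, $\Theta_B$ is compact in $L^2((B_t)_{t\in[0,1]})$, and the laws of its
elements form a compact, hence closed, set for weak convergence.
\end{thm}

The proof in \cite{GHS} first treats Brownian motion in Brownian scenery. It
uses Perkins' theorem \cite{Per} that $L_1$ is a semimartingale in the space
variable, a stochastic integral representation of $\int f\,dL_1$ for Borel $f$,
and a weighted bound for the rescaled Brownian scenery on the whole line. The
result is then transferred to $K_n$ by Zhang's strong approximation of the RWRS
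\cite{Zh}, which is where the extra moment is needed.

We bypass all of these steps by working with the walk itself. We write
$\tilde K_n=A_n(V_n)$, where $V_n$ is the rescaled primitive of the scenery and
$A_n$ is a linear functional depending only on $S$. The main point is that
$\EE|A_n(u)|\le4\sup|u|$, uniformly in $n$. So when $V_n$ is locally uniformly
close to a smooth function, we may replace it by that function, and then
Donsker's theorem applies.

The idea of applying Strassen's law to the primitive of the scenery is taken
from \cite{GHS}, as is the weak compactness argument for $\Theta_B$. The bound
on $A_n$ is a lattice counterpart of the $L^2$ bound on $\int f\,dL_1$ proved
there. It comes from a discrete It\^o formula, of the kind introduced by
Kud\v{z}ma \cite{Kud} and Szabados \cite{Sza}. It\^o's formula for a second
primitive of a random potential was used by Iftimie, Pardoux and Piatnitski
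\cite[Section 3]{IPP} to prove an annealed limit theorem for diffusions.

\section{Proofs}

We say that a family $(u_\lambda)$ in a metric space \emph{clusters at} a set
$\mathcal C$ if every sequence $\lambda_j\to\infty$ has a subsequence along
which $u_\lambda$ converges, and the limits so obtained are exactly the points
of $\mathcal C$. Put $a(\lambda):=(2\lambda\log\log\lambda)^{1/2}$ for real
$\lambda>e$. We use two theorems of Strassen \cite{Str}, which together give his
law of the iterated logarithm for i.i.d.\ sums, and Donsker's theorem
\cite[Section 8]{Bil}.

\begin{itemize}
\item[(S1)] If $\beta$ is a standard Brownian motion in $\RR^2$, then almost
surely $\beta(\lambda\,\cdot)/a(\lambda)$ clusters in $C([0,1],\RR^2)$ at the
set of absolutely continuous $g$ with $g(0)=0$ and $\int_0^1|\dot g|^2\le1$.

\item[(S2)] The linearly interpolated partial sums $\Sigma$ of an i.i.d.\
sequence with mean $0$ and variance $1$ can be constructed together with a
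standard real Brownian motion $\beta$ so that, almost surely,
$\sup_{t\le\lambda}|\Sigma(t)-\beta(t)|=o(a(\lambda))$ as $\lambda\to\infty$.

\item[(D)] With $S$ linearly interpolated, $(S_{nt}/\sqrt n)_{0\le t\le1}$
converges in law to $B$ in $C([0,1])$.
\end{itemize}

Define $V:\RR\to\RR$ by $V(0)=0$, $V(x)-V(x-1)=\xi_x$ for $x\in\ZZ$, and linear
interpolation. Set
$$V_n(x):=\frac{V(x\sqrt n)}{(2\sqrt n\,\log\log n)^{1/2}},\qquad x\in\RR .$$
The first lemma restates Strassen's law in $C(\RR)$, equipped with locally
uniform convergence. It is all that we need to know about the scenery.

\begin{lem}\label{LIL}
Almost surely, $(V_n)$ clusters at $\K$ in $C(\RR)$.
\end{lem}

\noindent{\bf Proof:}
Let $U_\lambda(x):=V(\lambda x)/a(\lambda)$. The processes $(V(t))_{t\ge0}$ and
$(V(-t))_{t\ge0}$ are independent. Apply (S2) to each of them, on a product
space, and then (S1) to the resulting pair of Brownian motions. This shows that,
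almost surely, $(U_\lambda)$ clusters in $C([-1,1])$ at the set of restrictions
of the elements of $\K$. We work on this event. The same statement then holds on
every interval $[-R,R]$, because
$$U_\lambda(x)=\frac{a(R\lambda)}{a(\lambda)}\,U_{R\lambda}(x/R),\qquad
\frac{a(R\lambda)}{a(\lambda)}\to\sqrt R,$$
and $f\mapsto\sqrt R\,f(\cdot/R)$ maps $\K$ onto itself.

We have $V_n=(1+o(1))\,U_{\sqrt n}$. By diagonal extraction, every subsequence
of $(V_n)$ has a further subsequence converging in $C(\RR)$. Its limit agrees on
each $[-R,R]$ with an element of $\K$, and so belongs to $\K$.

Conversely, given $f\in\K$, choose $\lambda_j\ge j$ such that
$|U_{\lambda_j}-f|\le1/j$ on $[-j,j]$, and let $n_j:=\lceil\lambda_j^2\rceil$.
Then $V_{n_j}(x)=b_jU_{\lambda_j}(c_jx)$ with $b_j\to1$ and $c_j\to1$. Hence
$V_{n_j}\to f$ in $C(\RR)$. $\Box$

\medskip

For any function $u:\RR\to\RR$, define
$$A_n(u):=\frac1{\sqrt n}\sum_{k=1}^n
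\Big[u\Big(\frac{S_k}{\sqrt n}\Big)-u\Big(\frac{S_k-1}{\sqrt n}\Big)\Big].$$
This is linear in $u$. Since $V(S_k)-V(S_k-1)=\xi_{S_k}$, we have
\begin{equation}\label{KA}
\tilde K_n=A_n(V_n).
\end{equation}
In the next two lemmas, the functions to which $A_n$ is applied are
deterministic.

\begin{lem}\label{key}
For every bounded $u$ and every $n\ge1$, we have $\EE|A_n(u)|\le4\sup|u|$.
\end{lem}

\noindent{\bf Proof:}
By homogeneity, we may assume that $\sup|u|=1$. Let $v(x):=u(x/\sqrt n)$, and
choose $F:\ZZ\to\RR$ with $F(x+1)-F(x)=v(x)$. For $x\in\ZZ$ and
$\varepsilon=\pm1$,
$$v(x)-v(x-1)=2\big[F(x+\varepsilon)-F(x)\big]
-\varepsilon\big[v(x)+v(x-1)\big],$$
as one checks for each of the two signs. Take $x=S_k$ and
$\varepsilon=S_{k+1}-S_k$, and sum over $k$:
$$\sqrt n\,A_n(u)=2\big[F(S_{n+1})-F(S_1)\big]
-\sum_{k=1}^n(S_{k+1}-S_k)\big[v(S_k)+v(S_k-1)\big].$$
The first term on the right is at most $2|S_{n+1}-S_1|$ in absolute value. The
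second is a sum of $n$ martingale differences, each bounded by $2$. So each of
the two terms has $L^2$ norm at most $2\sqrt n$. $\Box$

\medskip

The corresponding bound for $I$ is the Cauchy--Schwarz inequality in
\eqref{defI}:
\begin{equation}\label{CS}
|I(f)|\le\|\dot f\|_2\,\|L_1\|_2 .
\end{equation}
The Fourier transform of $L_1$ is $\theta\mapsto\int_0^1e^{i\theta B_s}ds$, so
Plancherel's formula gives
\begin{equation}\label{L2}
\EE\|L_1\|_2^2=\frac1{2\pi}\int_\RR\int_0^1\!\!\int_0^1
e^{-\theta^2|t-s|/2}\,ds\,dt\,d\theta
=\int_0^1\!\!\int_0^1\frac{ds\,dt}{\sqrt{2\pi|t-s|}}<\infty .
\end{equation}

\begin{lem}\label{conv}
Let $f\in\K$, and suppose that $u_n\to f$ in $C(\RR)$ as $n\to\infty$ along some
subsequence. Then $A_n(u_n)$ converges in law to $I(f)$ along that subsequence.
\end{lem}

\noindent{\bf Proof:}
Let $g$ be a $C^1$ function such that $g(0)=0$ and $\dot g$ has compact support.
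By the mean value theorem, $A_n(g)=\frac1n\sum_{k=1}^n\dot g(y_k)$ with
$|y_k-S_k/\sqrt n|\le1/\sqrt n$. Therefore
$$\Big|A_n(g)-\int_0^1\dot g(S_{nt}/\sqrt n)\,dt\Big|
\le\sup_{|x-y|\le2/\sqrt n}|\dot g(x)-\dot g(y)|\longrightarrow0,$$
and (D) shows that $A_n(g)$ converges in law to $I(g)$.

Let $\varphi:\RR\to[0,1]$ be $1$-Lipschitz and let $R>0$. By Kolmogorov's
inequality, the event $\{\max_{k\le n}|S_k|\le R\sqrt n\}$ has probability at
least $1-R^{-2}$. On this event,
$A_n(u_n)-A_n(g)=A_n\big((u_n-g)\mathbf 1_{[-R-1,R+1]}\big)$. Lemma \ref{key}
thus yields
$$\big|\EE\varphi(A_n(u_n))-\EE\varphi(A_n(g))\big|
\le R^{-2}+4\sup_{|x|\le R+1}|u_n(x)-g(x)| .$$
Letting $n\to\infty$ along the subsequence, we obtain
\begin{align*}
\limsup_n\big|\EE\varphi(A_n(u_n))-\EE\varphi(I(f))\big|
&\le R^{-2}+4\sup_{[-R-1,R+1]}|f-g|+\EE|I(f-g)|\\
&\le R^{-2}+\big(4\sqrt{R+1}+\EE\|L_1\|_2\big)\,\|\dot f-\dot g\|_2 ,
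\end{align*}
by \eqref{CS} and the inequality $|f(x)-g(x)|\le\sqrt{|x|}\,\|\dot f-\dot g\|_2$.
Continuous functions with compact support are dense in $L^2(\RR)$, and
$\EE\|L_1\|_2<\infty$ by \eqref{L2}. So the infimum of the last bound over $g$
is $R^{-2}$. It remains to let $R\to\infty$. $\Box$

\medskip

\noindent{\bf Proof of Theorem \ref{main}.}
Fix a scenery for which the conclusion of Lemma \ref{LIL} holds. By \eqref{KA}
and the independence of $S$ and $\xi$, the quenched law of $\tilde K_n$ is the
law of $A_n(V_n)$, where $V_n$ is now deterministic.

Every subsequence has a further subsequence along which $V_n$ tends to some
$f\in\K$. Along it, $\tilde K_n$ converges in law to $I(f)$, by Lemma
\ref{conv}. Conversely, every $f\in\K$ is the limit of a subsequence of $(V_n)$,
so the law of every $I(f)$ is obtained. In view of \eqref{Theta}, this proves
relative compactness and identifies the limit points. There are at least two of
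them: $I(0)=0$, whereas for $\dot f=\mathbf 1_{[0,1]}$ we have
$\EE I(f)=\int_0^1\PP(0\le B_s\le1)\,ds>0$. Hence the quenched laws do not
converge.

Finally, let $(f_j)$ be a sequence in $\K$. The unit ball of $L^2(\RR)$ is
weakly sequentially compact, so along a subsequence $\dot f_j\to\dot f$ weakly,
for some $f\in\K$. By \eqref{defI}, $I(f_j)\to I(f)$ almost surely along this
subsequence. By \eqref{CS}, \eqref{L2} and dominated convergence, the
convergence holds in $L^2$ too. Thus $\Theta_B$ is compact in $L^2$. The map
sending a random variable to its law is continuous from $L^2$ to the topology of
weak convergence, so the corresponding set of laws is compact as well. $\Box$

\begin{thebibliography}{13}
\baselineskip=10pt

\bibitem{Bil} Billingsley, P. (1999)
{\it Convergence of Probability Measures.} Second edition. Wiley, New York.

\bibitem{Bor} Borodin, A.N. (1979)
A limit theorem for sums of independent random variables defined on a recurrent
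random walk. {\it Dokl. Akad. Nauk SSSR} 246, 786--787.

\bibitem{GHS} Guillotin-Plantard, N., Hu, Y. and Schapira, B. (2013)
The quenched limiting distributions of a one-dimensional random walk in random
scenery. {\it Electron. Commun. Probab.} 18. arXiv:1307.2277.

\bibitem{GP} Guillotin-Plantard, N. and Poisat, J. (2013)
Quenched central limit theorems for random walks in random scenery.
{\it Stochastic Process. Appl.} 123, 1348--1367.

\bibitem{GPS} Guillotin-Plantard, N., Poisat, J. and dos Santos, R.S. (2013)
A quenched functional central limit theorem for planar random walks in random
sceneries. arXiv:1306.3635.

\bibitem{GS} Guillotin-Plantard, N. and dos Santos, R.S. (2013)
The quenched limiting distributions of a charged-polymer model.
arXiv:1312.0751.

\bibitem{IPP} Iftimie, B., Pardoux, \'E. and Piatnitski, A. (2008)
Homogenization of a singular random one-dimensional PDE.
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} 44, 519--543.

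\bibitem{KS} Kesten, H. and Spitzer, F. (1979)
A limit theorem related to a new class of self-similar processes.
{\it Z. Wahrsch. Verw. Gebiete} 50, 5--25.

\bibitem{Kud} Kud\v{z}ma, R. (1982)
It\^o's formula for a random walk. {\it Lithuanian Math. J.} 22, 302--306.

\bibitem{Per} Perkins, E. (1982)
Local time is a semimartingale. {\it Z. Wahrsch. Verw. Gebiete} 60, 79--117.

\bibitem{Str} Strassen, V. (1964)
An invariance principle for the law of the iterated logarithm.
{\it Z. Wahrsch. Verw. Gebiete} 3, 211--226.

\bibitem{Sza} Szabados, T. (1990)
A discrete It\^o's formula. In {\it Limit Theorems in Probability and Statistics
(P\'ecs, 1989)}, Colloq. Math. Soc. J\'anos Bolyai 57, 491--502.
North-Holland, Amsterdam.

\bibitem{Zh} Zhang, L. (2001)
The strong approximation for the Kesten--Spitzer random walk.
{\it Statist. Probab. Lett.} 53, 21--26.

\end{thebibliography}
\end{document}
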